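\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\I}[1]{\mathsf{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gp}{\mathrm{gpd}}
\newcommand{\cpt}{\I U\text{-}\mathrm{cpt}}
\newcommand{\IFun}{\mathsf{Fun}}
\newcommand{\IPSh}{\mathsf{PSh}}
\newcommand{\IInd}{\mathsf{Ind}^{\I U}}
\newcommand{\ISh}{\mathsf{Sh}^{\I U}}
\newcommand{\IFilt}{\mathsf{Filt}_{\I U}}
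\newcommand{\ILoc}{\mathsf{Loc}}
\newcommand{\LTop}{\mathrm{Top}^{\mathrm L}}
\newcommand{\RTop}{\mathrm{Top}^{\mathrm R}}
\newcommand{\LTopEt}{\mathrm{Top}^{\mathrm{L,\acute et}}_\infty}
\newcommand{\tot}{{\textstyle\int}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\LFib}{LFib}
\DeclareMathOperator{\RFib}{RFib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Short proofs of the characterisations of presentable categories and topoi internal to an $\infty$-topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Martini and Wolf's characterisation of presentable categories internal to an arbitrary $\infty$-topos $\BB$. The main step is a direct construction of sound doctrines: two applications of Quillen's Theorem~A turn a weakly filtered internal colimit into an ordinary $\kappa$-filtered one. We then deduce their characterisation of $\BB$-topoi and the equivalence between $\BB$-topoi and $\infty$-topoi over $\BB$, by arguments with ordinary cartesian fibrations.
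\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Motivation and main results}
A category internal to an $\infty$-topos $\BB$, or \emph{$\BB$-category}, amounts to a sheaf of $\infty$-categories on $\BB$. There are therefore two ways to define presentability for it. One can interpret the usual descriptions of presentable $\infty$-categories inside $\BB$, with \emph{sound doctrines} in the role of regular cardinals, or one can impose conditions on the values of the sheaf. The main theorem of Martini and Wolf on presentability \cite[Theorem~A]{MW22} says that all these definitions agree.

\begin{introthm}\label{thm:A}
The following conditions on a large $\BB$-category $\I D$ are equivalent:
\begin{enumerate}
\item $\I D$ is presentable, that is, $\I D\simeq\ILoc_{\I S}(\IPSh(\I C))$ for a functor $\I S\to\IPSh(\I C)$ with $\I S$ and $\I C$ small;
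\item $\I D$ is a $\I U$-accessible Bousfield localisation of $\IPSh(\I C)$, for some small $\I C$ and some sound doctrine $\I U$;
\item $\I D$ is cocomplete and $\I U$-accessible for some sound doctrine $\I U$;
\item for some sound doctrine $\I U$, the $\BB$-category $\I D$ is $\I U$-accessible and $\I D^{\cpt}$ is $\op(\I U)$-cocomplete;
\item $\I D\simeq\ISh(\I C)$ for some doctrine $\I U$ and some small $\op(\I U)$-cocomplete $\I C$;
\item each $\I D(A)$ is a presentable $\infty$-category, each restriction functor $s^*$ preserves colimits and has a left adjoint $s_!$, and these left adjoints satisfy the Beck--Chevalley condition.
\end{enumerate}
\end{introthm}

The purpose of this article is to give a simpler proof of this theorem. We also give short proofs of the two main results on $\BB$-topoi that rest on it \cite[Theorems~C and~D]{MW22}. Write $\LTopEt$ for the $\infty$-category of $\infty$-topoi and \'etale algebraic morphisms.

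\begin{introthm}\label{thm:B}
The following conditions on a large $\BB$-category $\I X$ are equivalent:
\begin{enumerate}
\item $\I X$ is a $\BB$-topos, that is, it is presentable and satisfies descent;
\item $\I X$ is presentable, its colimits are universal, its groupoid objects are effective and its $\Omega$-colimits are disjoint;
\item $\I X$ is a left exact and accessible Bousfield localisation of $\IPSh(\I C)$ for some small $\I C$;
\item $\I X$ takes values in $\LTopEt$ and is $\Omega$-cocomplete;
\item $\I X$ takes values in $\LTopEt$ and sends pullbacks in $\BB$ to pushouts.
\end{enumerate}
\end{introthm}

\begin{introthm}\label{thm:C}
Taking global sections defines an equivalence $\RTop(\BB)\simeq(\RTop_\infty)_{/\BB}$ from $\BB$-topoi to $\infty$-topoi over $\BB$.
\end{introthm}

We assume Lurie's theory \cite{HTT} and the basic calculus of $\BB$-categories from \cite{Mar21,Mar22,MW21}. No result proved in \cite{MW22} is used.

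\subsection*{Method}
The difficulty in Theorem~\ref{thm:A} is to produce enough sound doctrines and to compare the resulting internal filtered colimits with ordinary ones. In \cite[\S\S~2.1--2.3]{MW22} this is done in several stages: regular classes, a decomposition property, a description of compact presheaves, and a characterisation of $\kappa$-small $\BB$-categories that uses relatively $\kappa$-compact maps and the small object argument. Conditions~(5) and~(6) are then reached through flat presheaves and an end formula, respectively.

We replace all of these tools by Proposition~\ref{prop:sound}. Our doctrine is spanned by the $\kappa$-compact objects of $\Cat(\BB)$, and we never need to know that it is closed under internal colimits. Given a weakly filtered $\I J$, write it as an ordinary $\kappa$-filtered colimit of $\kappa$-compact objects, indexed by $\KK$. This yields functors
\[
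\I J\longrightarrow\I M\longleftarrow\KK
\]
into a small full subcategory $\I M$ of $\IPSh(\I J)$, and Quillen's Theorem~A shows directly that both are final. Hence a functor preserving $\KK$-indexed colimits preserves $\I J$-indexed ones. This is the required comparison, and soundness is the special case of limit functors. Theorem~\ref{thm:A} then follows by the classical argument of Gabriel and Ulmer.

For Theorems~\ref{thm:B} and~\ref{thm:C} we work with the cartesian fibration over $\BB$ classified by $\I X$. This avoids marked simplicial objects and free $\BB$-topoi. It also lets us apply Lurie's criterion for the left exactness of a Yoneda extension without proving an internal version of it.

\subsection*{Other related work}
The three theorems and the definitions in them are due to Martini and Wolf. A cospan of final functors like the one above occurs in \cite[\S~2.3.2]{MW22}, where its finality is deduced from soundness. The new point here is that finality can be checked first. Our proofs of $(1)\Rightarrow(6)$ and $(4)\Rightarrow(5)\Rightarrow(1)$ in Theorem~\ref{thm:A} are streamlined forms of theirs. Hilman \cite{Hil22} proved a version of Theorem~\ref{thm:A} for $\infty$-categories parametrised over an orbital base.

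Sound doctrines were introduced by Ad\'amek, Borceux, Lack and Rosick\'y \cite{ABLR02} and carried over to $\infty$-categories by Rezk \cite{Rez21}. The argument of \S~\ref{sec:sheaves} is the standard one from \cite{GU71,Kel82,ABLR02}. The fibrational arguments in \S\S~\ref{sec:relative}--\ref{sec:giraud} are those of Moens \cite{Moe82}, as presented by Streicher \cite{Str18} and proved for synthetic $\infty$-categories by Weinberger \cite{Wei22}. The use of the total category as a site in \S~\ref{sec:presentations} goes back to Giraud \cite{Gir72}; see also \cite{CZ21}.

\section{Background on $\BB$-category theory}

\subsection{Conventions and notation}\label{sec:conventions}
We fix an $\infty$-topos $\BB$. The letter $\GG$ denotes a small dense full subcategory of $\BB$, and $\kappa$ denotes a regular cardinal. We write $\mathcal C^\kappa$ for the $\kappa$-compact objects of an $\infty$-category $\mathcal C$, and use the following standard facts.
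\begin{itemize}
\item A presentable $\infty$-category is $\kappa$-presentable for all large $\kappa$. A left adjoint between two of them preserves $\kappa$-compact objects for all large $\kappa$.
\item If $\mathcal C$ is $\kappa$-presentable then so is $\mathcal C_{/x}$, and its $\kappa$-compact objects are those with $\kappa$-compact domain.
\item Given finitely many presentable $\infty$-categories, there are arbitrarily large $\kappa$ such that in each of them the $\kappa$-compact objects are closed under finite limits \cite[Proposition~5.4.7.4]{HTT}.
\end{itemize}

\subsection{The language of $\BB$-categories}
A (large) $\BB$-category is a limit-preserving functor $\I C$ from $\BB^{\op}$ to (large) $\infty$-categories. The small ones form the $\infty$-category $\Cat(\BB)$ of complete Segal objects in $\BB$. Objects of $\I C(A)$ are \emph{objects in context $A$}. Restriction along $s\colon B\to A$ is written $s^*$ or $(-)|_B$. The base change of $\I C$ to $\BB_{/A}$ is written $\pi_A^*\I C$, and we omit $\pi_A^*$ when the context is clear. We write $\map$ for internal mapping objects and $\Map$ for mapping spaces. The $\BB$-categories $\Omega$ and $\I{Cat}_\BB$ are given by $A\mapsto\BB_{/A}$ and $A\mapsto\Cat(\BB_{/A})$, and $\IPSh(\I C)=\IFun(\I C^{\op},\Omega)$. An $\infty$-category is also regarded as a constant $\BB$-category.

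A statement holds \emph{locally} if it holds after restriction along a cover. The full subcategory \emph{spanned} by a family of objects consists of the objects that are locally restrictions of members of the family. An \emph{internal class} is a full subcategory $\I U\subset\I{Cat}_\BB$, and $\op(\I U)$ is the class of opposites. Being $\I U$-(co)complete or $\I U$-(co)continuous refers to (co)limits indexed by the objects of $\I U(A)$, for all $A$.

We use the following facts. All the constructions in them commute with $\pi_A^*$, so an argument about objects in context $1$ applies in every context.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\Cat(\BB)$ is presentable and is closed under limits and filtered colimits in $\Fun(\Delta^{\op},\BB)$, and $\Cat(\BB_{/A})\simeq\Cat(\BB)_{/A}$. The embedding $\BB\subset\Cat(\BB)$ has the left adjoint $(-)^{\gp}=\colim_{\Delta^{\op}}$ and the right adjoint $(-)_0$. A small family of objects in a locally small $\BB$-category spans a small full subcategory \cite[\S\S~3.2--3.3, Lemma~4.7.5]{Mar21}.

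\item\label{B2} There are natural equivalences $\IFun(\I C,\Omega)(A)\simeq\LFib(\I C\times A)$ and $\IPSh(\I C)(A)\simeq\RFib(\I C\times A)$, and Yoneda's lemma holds for $h\colon\I C\to\IPSh(\I C)$ \cite[Theorems~4.5.1 and~4.7.8]{Mar21}. The colimit of a functor to $\Omega$ is $\I P^{\gp}$, where $\I P$ is the domain of its left fibration. A presheaf $F$ is the colimit of $\I C_{/F}\to\I C\to\IPSh(\I C)$ \cite[Propositions~4.4.1 and~6.1.1]{MW21}.

\item\label{B3} (Quillen's Theorem~A.) A functor $u\colon\I I\to\I J$ is final if and only if $\colim_{\I I}\map(j,u(-))\simeq1$ for every object $j$ of $\I J$ in every context. In particular, right adjoints are final \cite[Corollary~4.4.8]{Mar21}. Restriction along a final functor does not change colimits \cite[Proposition~4.6.1]{MW21}.

\item\label{B4} Colimits indexed by an $\infty$-category are formed in each $\I D(A)$. A $\BB$-category $\I D$ is $\Omega$-cocomplete if and only if each $s^*$ has a left adjoint $s_!$ and the \emph{Beck--Chevalley condition} holds: $s'_!t'^*\to t^*s_!$ is invertible for every pullback square in $\BB$. It is cocomplete if and only if moreover each $\I D(A)$ is cocomplete and each $s^*$ preserves colimits. A functor between cocomplete $\BB$-categories is cocontinuous if and only if it preserves colimits section-wise and commutes with the $s_!$. The dual statements hold for limits \cite[Example~4.1.14, \S~5.4]{MW21}.

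\item\label{B5} Existence and preservation of (co)limits are local conditions. In functor $\BB$-categories, (co)limits are computed object-wise, and $\map(-,-)$ preserves limits in each variable. A functor has a left adjoint if and only if it has section-wise left adjoints $L_A$ for which the mates $L_Bs^*\to s^*L_A$ are invertible. Left adjoints preserve colimits, and a reflective subcategory of a cocomplete $\BB$-category is cocomplete \cite[Proposition~3.2.9, \S\S~4.1--4.4, \S~5.2]{MW21}.

\item\label{B6} Let $\I C$ be small, let $\I V$ be an internal class, and let $\IPSh^{\I V}(\I C)$ be the closure of the representables under $\I V$-colimits. A functor $u\colon\I C\to\I E$ with $\I E$ being $\I V$-cocomplete extends uniquely to a $\I V$-cocontinuous functor $\IPSh^{\I V}(\I C)\to\I E$. The extension is an equivalence if $u$ is fully faithful, each $\map(u(c),-)$ is $\I V$-cocontinuous, and the image of $u$ generates $\I E$ under $\I V$-colimits. If $\I E$ is cocomplete and locally small, the extension $\IPSh(\I C)\to\I E$ is left adjoint to the restricted Yoneda functor $e\mapsto\map(u(-),e)$ \cite[Theorems~7.1.1 and~7.1.13, Remark~7.1.4, Proposition~7.2.4]{MW21}.
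\end{enumerate}

By \ref{B4}, condition~(6) of Theorem~\ref{thm:A} says that $\I D$ is cocomplete and each $\I D(A)$ is presentable. We call such a $\BB$-category \emph{externally presentable}.

\subsection{Presheaves}
We record two consequences of these facts.

\begin{lemma}\label{lem:psh}
If $\I C$ is small, then $\IPSh(\I C)$ is externally presentable and takes values in $\LTopEt$.
\end{lemma}
\begin{proof}
It is cocomplete because $\Omega$ is. Write the simplicial object $\I C^{\op}\times A$ as a small colimit of objects $\Delta^n\times G$. Then $\IPSh(\I C)(A)$ is a limit of the $\infty$-topoi $\Fun(\Delta^n,\BB_{/G})$ along algebraic morphisms, hence an $\infty$-topos \cite[Proposition~6.3.2.3]{HTT}. For $s\colon B\to A$, the map $\I C\times B\to\I C\times A$ is a right fibration. So $\RFib(\I C\times B)$ is a slice of $\RFib(\I C\times A)$, and $s^*$ is \'etale.
\end{proof}

For a functor $u\colon\I I\to\I J$ of small $\BB$-categories, put $P_u=\colim hu\in\IPSh(\I J)(1)$. Yoneda's lemma and the full faithfulness of $h$ give
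\begin{equation}\label{eq:Pu}
\map(P_u,-)\simeq\lim_{\I I^{\op}}u^*(-),\qquad
\map(P_u,h(-))\simeq\map_{\IFun(\I I,\I J)}(u,\diag(-)).
\end{equation}
On global sections the first formula reads $\Map(P_u,F)\simeq\Map_{/\I J}(\I I,\I J_{/F})$. Thus $u\mapsto P_u$ is the left adjoint of the inclusion $\RFib(\I J)\subset\Cat(\BB)_{/\I J}$. In particular it preserves colimits, and $P_{\id}\simeq1$.

\section{Accessible and presentable $\BB$-categories}

In \S~\ref{sec:filtered} we recall the definitions that enter Theorem~\ref{thm:A}. The heart of the proof is \S~\ref{sec:sound}, where we construct sound doctrines. We identify $\I U$-sheaves with ind-objects in \S~\ref{sec:sheaves} and prove the theorem in \S~\ref{sec:presentability}.

\subsection{Filtered $\BB$-categories and compact objects}\label{sec:filtered}

\begin{definition}
A \emph{doctrine} is a small internal class $\I U$. A small $\BB$-category $\I J$ is \emph{$\I U$-filtered} if $\colim_{\I J}\colon\IFun(\I J,\Omega)\to\Omega$ is $\I U$-continuous. It is \emph{weakly $\I U$-filtered} if $\diag\colon\pi_A^*\I J\to\IFun(\I I^{\op},\pi_A^*\I J)$ is final for all $A$ and all $\I I\in\I U(A)$. The $\I U$-filtered $\BB_{/A}$-categories form an internal class $\IFilt$. The doctrine is \emph{sound} if the two notions agree in every context.
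\end{definition}

A $\I U$-filtered $\I J$ is always weakly $\I U$-filtered. Indeed, for $u\colon\I I^{\op}\to\I J$, formula \eqref{eq:Pu} exhibits $\map(u,\diag(-))$ as an $\I I$-indexed limit of corepresentables. Each of these has colimit $1$, so \ref{B3} applies.

We will repeatedly use that, in $\Omega$, the functor $\colim_{\I J}$ preserves $\I I$-limits if and only if $\lim_{\I I}$ preserves $\I J$-colimits. Both statements say that the interchange map $\colim_{\I J}\lim_{\I I}\to\lim_{\I I}\colim_{\I J}$ is invertible.

\begin{definition}
Let $\I U$ be a doctrine, let $\I C$ be small, and put $\IInd(\I C)=\IPSh^{\IFilt}(\I C)$.
\begin{enumerate}
\item If $\I U$ is sound, a $\BB$-category of the form $\IInd(\I C)$ is \emph{$\I U$-accessible}. A \emph{$\I U$-accessible Bousfield localisation} of a $\I U$-accessible $\BB$-category is a reflective subcategory whose inclusion is $\IFilt$-cocontinuous. \emph{Accessible} means $\I U$-accessible for some sound doctrine $\I U$.
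\item An object $c$ of a $\IFilt$-cocomplete $\I D$, in any context, is \emph{$\I U$-compact} if $\map(c,-)$ is $\IFilt$-cocontinuous. These objects form a full subcategory $\I D^{\cpt}$.
\item If $\I C$ is $\op(\I U)$-cocomplete, $\ISh(\I C)\subset\IPSh(\I C)$ is the full subcategory of $\I U$-continuous presheaves.
\item Given $j\colon\I S\to\IPSh(\I C)$, an object $F$ in context $A$ lies in $\ILoc_{\I S}(\IPSh(\I C))$ if $\map(j\sigma,F|_B)$ is invertible for every $B\to A$ and every morphism $\sigma$ of $\I S(B)$.
\end{enumerate}
\end{definition}

A functor $\varphi$ between cocomplete $\BB$-categories is \emph{section-wise $\kappa$-accessible} if each $\varphi(A)$ preserves $\kappa$-filtered colimits. This is a local condition.

\begin{lemma}\label{lem:compact}
Suppose that $\GG\subset\BB^\kappa$. Let $\I D$ be externally presentable and let $c\in\I D(A)$. Then $\map(c,-)$ is section-wise $\kappa$-accessible if and only if $c|_G$ is $\kappa$-compact in $\I D(G)$ for every $G\to A$ with $G\in\GG$. In particular, this holds for all large $\kappa$.
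\end{lemma}
\begin{proof}
For $G\xrightarrow{t}B\to A$ and $y\in\I D(B)$ we have $\Map_{/B}(G,\map(c|_B,y))\simeq\Map_{\I D(G)}(c|_G,t^*y)$. The functor $t^*$ preserves colimits. The functors $\Map_{/B}(G,-)$ with $G\in\GG$ preserve $\kappa$-filtered colimits and are jointly conservative. This proves sufficiency, and the case $t=\id$ proves necessity.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\I U$ be a doctrine.
\begin{enumerate}
\item For all large $\kappa$, every $\kappa$-filtered $\infty$-category is $\I U$-filtered.
\item If $\I D$ is externally presentable, then $\I D^{\cpt}$ is small and closed under $\op(\I U)$-colimits.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The objects $\I I\in\I U(G)$ with $G\in\GG$ form a small family. For large $\kappa$, all the corresponding functors $\lim_{\I I}\simeq\map_{\IFun(\I I,\Omega)}(1,-)$ are section-wise $\kappa$-accessible, by Lemmas~\ref{lem:psh} and~\ref{lem:compact}. Every object of $\I U$ is locally in this family.

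(2) Take $\kappa$ as in (1) with $\GG\subset\BB^\kappa$. Lemma~\ref{lem:compact} gives $\I D^{\cpt}(G)\subset\I D(G)^\kappa$ for $G\in\GG$. These values are therefore small, and every other value is a small limit of them. Next, let $\I I$ be in $\I U$ and let $d\colon\I I^{\op}\to\I D^{\cpt}$ be a diagram. Then $\map(\colim d,-)$ is the composite of $y\mapsto\map(d(-),y)$ with $\lim_{\I I}$, and both are $\IFilt$-cocontinuous.
\end{proof}

\subsection{Construction of sound doctrines}\label{sec:sound}

\begin{definition}
We call $\kappa$ \emph{admissible} if $\Cat(\BB)$ is $\kappa$-presentable and $\Cat(\BB)^\kappa$ is closed under finite limits. We then let $\I U_\kappa$ be the internal class spanned by the objects $(\I I\to G)\in\Cat(\BB_{/G})$ with $\I I\in\Cat(\BB)^\kappa$ and $G\in\BB^\kappa$.
\end{definition}

There are arbitrarily large admissible cardinals by \S~\ref{sec:conventions}, and $\I U_\kappa$ is a doctrine by \ref{B1}. The embedding $\BB\subset\Cat(\BB)$ and both of its adjoints preserve filtered colimits. Hence $\BB$ is $\kappa$-presentable, and $\BB^\kappa=\BB\cap\Cat(\BB)^\kappa$ is closed under finite limits.

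If $A\in\BB^\kappa$, then $\kappa$ is admissible for $\BB_{/A}$ and the associated doctrine is $\pi_A^*\I U_\kappa$. To see the latter, note that a restriction of $\I I\to G$ to an object over $A$ is also a restriction of $\I I\times A\to G\times A$.

\begin{proposition}\label{prop:sound}
Let $\kappa$ be admissible, let $\I U=\I U_\kappa$, and let $A\in\BB$.
\begin{enumerate}
\item For $\I I\in\I U(A)$, the functor $\lim_{\I I}\colon\IFun(\I I,\Omega)\to\Omega$ is section-wise $\kappa$-accessible.
\item A section-wise $\kappa$-accessible functor $\varphi\colon\I D\to\I E$ between cocomplete $\BB_{/A}$-categories preserves colimits indexed by weakly $\I U$-filtered categories, in every context.
\item The doctrine $\I U$ is sound. A functor between cocomplete $\BB_{/A}$-categories is $\IFilt$-cocontinuous if and only if it is section-wise $\kappa$-accessible.
\end{enumerate}
\end{proposition}
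\begin{proof}
(1) By locality we may assume that $A$ and $\I I$ are $\kappa$-compact. By Lemma~\ref{lem:compact}, we must show that the final object of $\LFib(\I I\times_AG)$ is $\kappa$-compact for every $G\to A$ in $\BB^\kappa$. It is $\kappa$-compact in $\Cat(\BB)_{/\I I\times_AG}$, because $\I I\times_AG\in\Cat(\BB)^\kappa$. Left fibrations are closed under filtered colimits in this slice by \ref{B1}, since $\I P\to\I C$ is a left fibration precisely when the initial vertex maps $\I P_n\to\I C_n\times_{\I C_0}\I P_0$ are invertible. This proves~(1).

(2) By locality it suffices to treat a diagram in a $\kappa$-compact context. After replacing $\BB$ by the corresponding slice, we are given $d\colon\I J\to\I D$ with $\I J$ a weakly $\I U$-filtered $\BB$-category.

Write $\I J\simeq\colim_{k\in\KK}\I I_k$ in $\Cat(\BB)$, where $\KK$ is a small $\kappa$-filtered $\infty$-category and each $\I I_k$ is $\kappa$-compact. Note that $\I I_k^{\op}\in\I U(1)$. Let $u_k\colon\I I_k\to\I J$ be the structure maps and put $P_k=P_{u_k}$. Since $u\mapsto P_u$ preserves colimits,
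\[
\colim_{k\in\KK}P_k\simeq P_{\id}\simeq1 .
\]
Let $\I M\subset\IPSh(\I J)$ be the small full subcategory spanned by the representables and the $P_k$. We claim that both functors
\[
\I J\xrightarrow{\ h\ }\I M\xleftarrow{\ P\ }\KK
\]
are final. The criterion \ref{B3} is local and stable under restriction. It therefore suffices to check it on an object $m$ that is either representable or one of the $P_k$.

\emph{The functor $h$.} If $m$ is representable, then $\map(m,h(-))$ is corepresentable and has colimit $1$. If $m=P_k$, then $\map(m,h(-))\simeq\map(u_k,\diag(-))$ by \eqref{eq:Pu}. This has colimit $1$ because $\diag\colon\I J\to\IFun(\I I_k,\I J)$ is final.

\emph{The functor $P$.} The functor $\map(m,-)$ on $\IPSh(\I J)$ is section-wise $\kappa$-accessible. For representable $m$ it is an evaluation functor, and for $m=P_k$ we use \eqref{eq:Pu} and~(1). Hence $\colim_{l\in\KK}\map(m,P_l)\simeq\map(m,1)\simeq1$.

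This proves the claim. By \ref{B6}, $d$ extends along $h$ to a diagram $\bar d\colon\I M\to\I D$. By the claim, $\varphi$ preserves the colimit of $d$ if and only if it preserves that of $\bar d$, and this holds if and only if it preserves that of $\bar dP$. The last is a $\kappa$-filtered colimit in $\I D(1)$, so it is preserved.

(3) By (1), we may apply (2) to the functors $\lim_{\I I}$ with $\I I$ in $\I U$. This shows that weakly $\I U$-filtered categories are $\I U$-filtered. By (1) again, $\kappa$-filtered $\infty$-categories are $\I U$-filtered, so $\IFilt$-cocontinuous functors are section-wise $\kappa$-accessible. The converse follows from~(2).
\end{proof}

\subsection{$\I U$-sheaves}\label{sec:sheaves}

\begin{lemma}\label{lem:indsh}
If $\I U$ is a sound doctrine and $\I C$ is small and $\op(\I U)$-cocomplete, then $\IInd(\I C)=\ISh(\I C)$.
\end{lemma}
\begin{proof}
Representables are $\I U$-continuous. Since $\I U$-filtered colimits commute with $\I U$-limits in $\Omega$, the $\I U$-continuous presheaves are closed under $\I U$-filtered colimits. Hence $\IInd(\I C)\subset\ISh(\I C)$.

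Conversely, let $F$ be $\I U$-continuous, and view $\I C_{/F}$ as a full subcategory of $\IPSh(\I C)_{/F}$. Let $\I I$ be in $\I U$. A diagram $\I I^{\op}\to\I C_{/F}$ consists of a diagram $d\colon\I I^{\op}\to\I C$ and a map $P_d\to F$. Its cocones with tip $h(c)\to F$ are the maps $P_d\to h(c)$ over $F$. By \eqref{eq:Pu}, the comparison map
\begin{equation}\label{eq:sigma}
\sigma_d\colon P_d\to h(\colim d)
\end{equation}
is inverted by $\map(-,F)$ and by every $\map(-,h(c))$. So $P_d\to F$ extends uniquely to $h(\colim d)\to F$, and this extension corepresents the cocones.

Thus $\I C_{/F}$ is $\op(\I U)$-cocomplete. Its diagonal functors are then right adjoints, hence final. By soundness $\I C_{/F}$ is $\I U$-filtered, and $F$ lies in $\IInd(\I C)$ by \ref{B2}.
\end{proof}

\begin{proposition}\label{prop:GU}
Let $\I U$ be a sound doctrine, let $\I D$ be externally presentable, and put $\I C=\I D^{\cpt}$. Suppose that $\I C(G)$ generates $\I D(G)$ under colimits for each $G\in\GG$. Then the restricted Yoneda functor $N\colon\I D\to\IPSh(\I C)$ is fully faithful with image $\IInd(\I C)=\ISh(\I C)$. It exhibits $\I D$ as a $\I U$-accessible Bousfield localisation of $\IPSh(\I C)$.
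\end{proposition}
\begin{proof}
By Lemma~\ref{lem:small}, $\I C$ is small and closed under $\op(\I U)$-colimits. So $N$ has a left adjoint $L$ and takes values in $\ISh(\I C)$, which equals $\IInd(\I C)$ by Lemma~\ref{lem:indsh}. The functor $N$ is $\IFilt$-cocontinuous by the definition of $\I C$. It is conservative over each $G\in\GG$ by hypothesis, and hence in every context.

The unit $\eta\colon\id\to NL$ is a map of $\IFilt$-cocontinuous functors that is invertible on representables. It is therefore invertible on $\IInd(\I C)$. In particular $\eta N$ is invertible. By a triangle identity and conservativity, so is the counit. Thus $N$ is fully faithful with image $\IInd(\I C)$.

It remains to see that $\IPSh(\I C)$ is itself $\I U$-accessible. The argument so far used the hypothesis on generators only to show that $N$ is conservative. It therefore applies to $\IPSh(\I C)$ in place of $\I D$, because representables are $\I U$-compact and detect equivalences.
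\end{proof}

\subsection{Presentability}\label{sec:presentability}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{(6) implies (2), (3), (4) and (5).} For each $G\in\GG$ choose a small set of objects that generates $\I D(G)$ under colimits. By Lemma~\ref{lem:compact}, there is an admissible $\kappa$ such that $\map(c,-)$ is section-wise $\kappa$-accessible for every chosen $c$. By Proposition~\ref{prop:sound}, the doctrine $\I U=\I U_\kappa$ is sound and the chosen objects are $\I U$-compact. Proposition~\ref{prop:GU} and Lemma~\ref{lem:small} now give all four conditions.

\emph{Each of (2) and (3) implies (6).} In both cases $\I D$ is a reflective subcategory of some $\IPSh(\I C)$ whose inclusion is $\IFilt$-cocontinuous. In case (3) this follows from \ref{B6}, since the inclusion of $\IInd(\I C)$ is its restricted Yoneda functor. So $\I D$ is cocomplete. By Lemma~\ref{lem:small}(1), each $\I D(A)$ is an accessible localisation of the presentable $\infty$-category $\IPSh(\I C)(A)$, and is thus presentable.

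\emph{(4) implies (5).} Write $\I D=\IInd(\I C')$ and $\I C=\I D^{\cpt}$, so that $\I C'\subset\I C$. It suffices to show that $\I C$ is small, for then $\I D\simeq\IInd(\I C)=\ISh(\I C)$ by \ref{B6} and Lemma~\ref{lem:indsh}.

Let $c$ be an object of $\I C$, which we may take to be in context $1$. By the uniqueness in \ref{B6}, $\map_{\I D}(c,-)$ is the restriction of the cocontinuous functor $\IPSh(\I C')\to\Omega$ that extends $\map(c,h(-))$. It therefore preserves the colimit $c\simeq\colim_{\I C'_{/c}}h$. By \ref{B2}, $\map(c,c)\simeq\I Q^{\gp}$, where $\I Q\to\I C'_{/c}$ is the left fibration classified by $\map(c,h(-))$. As $\I Q_0\to\I Q^{\gp}$ is a cover, $\id_c$ locally factors through a representable. So $\map_{\IPSh(\I C')}(c,-)$ is locally a retract of an evaluation functor, and is therefore cocontinuous. Hence $\I C\subset\IPSh(\I C')^{\cpt}$, which is small by Lemma~\ref{lem:small}.

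\emph{(5) implies (1).} Consider the maps $\sigma_d$ of \eqref{eq:sigma} for all $G\in\GG$, $\I I\in\I U(G)$ and $d\colon\I I^{\op}\to\pi_G^*\I C$. They form a small family and define a functor $\I S=\coprod_d\Delta^1\times G\to\IPSh(\I C)$. By \eqref{eq:Pu}, $\map(\sigma_d,F)$ is the canonical map $F(\colim d)\to\lim Fd$. The formation of $\sigma_d$ commutes with restriction, and every context is covered by objects of $\GG$. Hence $\ISh(\I C)=\ILoc_{\I S}(\IPSh(\I C))$.

\emph{(1) implies (6).} Let $\I D=\ILoc_{\I S}(\IPSh(\I C))$ for $j\colon\I S\to\IPSh(\I C)$. Equivalences in $\BB_{/B}$ are detected on sections over objects of $\GG$. So $\I D(A)$ consists of the objects of $\IPSh(\I C)(A)$ that are local with respect to the maps $t_!j\sigma$, where $t\colon G\to A$ has $G\in\GG$ and $\sigma$ is a morphism of $\I S(G)$. These maps form a small set. Hence $\I D(A)$ is presentable and reflective \cite[Proposition~5.5.4.15]{HTT}, say with reflector $L_A$.

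Let $s\colon B\to A$ and $F\in\I D(B)$. For $t$ and $\sigma$ as above, base change for the right adjoint $s_*$ of $s^*$ in $\IPSh(\I C)$ gives
\[
\Map(j\sigma,t^*s_*F)\simeq\Map\bigl(j(\sigma|_{G\times_AB}),F|_{G\times_AB}\bigr).
\]
So $s_*$ preserves local objects, and $s^*$ preserves local equivalences. Since $s^*$ also preserves local objects, $L_Bs^*\to s^*L_A$ is invertible. By \ref{B5}, $\I D$ is reflective in $\IPSh(\I C)$ and therefore cocomplete.
\end{proof}

\section{$\BB$-topoi}

We compare each condition of Theorem~\ref{thm:B} with condition~(4). In \S~\ref{sec:descent} we unwind the definition of descent. In \S~\ref{sec:relative} we treat condition~(5) and prove Theorem~\ref{thm:C}. The Giraud axioms are the subject of \S~\ref{sec:giraud}, and left exact localisations that of \S~\ref{sec:presentations}.

A functor of $\BB$-categories is \emph{left exact} if it is so section-wise. An \emph{algebraic morphism} is a left exact cocontinuous functor. The $\BB$-topoi and algebraic morphisms form an $\infty$-category $\LTop(\BB)$, whose opposite is $\RTop(\BB)$.

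\subsection{Descent}\label{sec:descent}
A presentable $\I X$ \emph{satisfies descent} if the functor $\I X_{/-}$ from $\I X^{\op}$ to large $\BB$-categories, obtained by straightening the codomain fibration, is continuous. This functor sends $x\in\I X(A)$ to the sheaf $(A'\to A)\mapsto\I X(A')_{/x|_{A'}}$. Its functoriality in $x$ is that of the ordinary slice functors, by pullback \cite[Corollary~6.4.10]{Mar22}.

\begin{proposition}\label{prop:descent}
Conditions (1) and (4) of Theorem~\ref{thm:B} are equivalent.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:A}, $\I X$ is presentable and externally presentable under either condition. By the dual of \ref{B4}, descent splits into two requirements.

The first is that $\I X_{/-}$ preserve limits section-wise. Limits of sheaves are computed section-wise, and restriction functors of $\I X$ preserve colimits. So this says that the slice functor of each $\I X(A)$ sends colimits to limits, that is, that each $\I X(A)$ is an $\infty$-topos \cite[\S~6.1.3]{HTT}.

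The second is that $\I X_{/s_!x}\to s_*(\I X_{/x})$ be invertible for all $s\colon B\to A$ and $x\in\I X(B)$. On sections over $A$, this functor applies $s^*$ and then pulls back along $x\to s^*s_!x$. It is thus the right adjoint of
\[
s_!\colon\I X(B)_{/x}\to\I X(A)_{/s_!x}.
\]
By the Beck--Chevalley condition, its sections over $A'\to A$ are the same functor for the base change of $s$. So the second requirement is that all the displayed functors be equivalences. For $x=1$ this says that $s^*$ is \'etale. Conversely, if $s^*$ is \'etale, then $s_!$ is a slice projection and induces equivalences on all slices.
\end{proof}

\subsection{Relative $\infty$-topoi as $\BB$-topoi}\label{sec:relative}
Let $q\colon\tot\I X\to\BB$ be the cartesian fibration classified by $\I X$. If the left adjoints $s_!$ exist, then $q$ is also cocartesian, with cocartesian edges $x\to s_!x$.

For a functor $f\colon\BB\to\XX$ to an $\infty$-topos, let $\XX\downarrow f$ be the $\infty$-category of pairs $(A,\,x\to fA)$, and let $\Sigma\colon\XX\downarrow f\to\XX$ be the projection to $x$. The projection to $\BB$ is a cartesian fibration classified by $\XX_{/f(-)}$. It is also cocartesian, and its cocartesian edges are those inverted by $\Sigma$.

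\begin{proposition}\label{prop:gluing}
Suppose that $\I X$ takes values in $\LTopEt$, and put $\XX=\I X(1)$. Then $\I X\simeq\XX_{/f(-)}$ for a functor $f\colon\BB\to\XX$ that preserves colimits and the final object. Each of conditions (4) and (5) of Theorem~\ref{thm:B} holds if and only if $f$ is left exact.
\end{proposition}
\begin{proof}
The inclusion of the fibre $\XX\subset\tot\I X$ has a left adjoint $\Sigma$, given by cocartesian transport to $1$. The functor $q$ has a right adjoint $\tau$, which picks the final object of each fibre. Put $f=\Sigma\tau$. The unit $\id\to\tau q$ gives $\Sigma\to fq$, and so a functor $\tot\I X\to\XX\downarrow f$ over $\BB$. It preserves cocartesian edges. On fibres it is $\I X(A)\to\XX_{/fA}$, which is an equivalence because restriction along $A\to1$ is \'etale. So it is an equivalence over $\BB$, and $\I X\simeq\XX_{/f(-)}$.

A map in $\XX$ is invertible as soon as pullback along it is an equivalence. The sheaf condition and descent in $\XX$ give $\XX_{/f(\colim A_i)}\simeq\lim\XX_{/fA_i}\simeq\XX_{/\colim fA_i}$. Hence $f$ preserves colimits.

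For a cospan $B\to A\leftarrow A'$, consider $\theta\colon f(B\times_AA')\to fB\times_{fA}fA'$. The Beck--Chevalley map at $x\to fB$ is the base change $x\times_{fB}\theta$. So (4) holds if and only if every $\theta$ is invertible. The pushout of $\XX_{/fB}\leftarrow\XX_{/fA}\to\XX_{/fA'}$ is $\XX_{/fB\times_{fA}fA'}$, both in $\LTop_\infty$ and in $\LTopEt$ \cite[Remark~6.3.5.8, Corollary~6.3.5.9]{HTT}. So the same is true of (5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $f\colon\BB\to\XX$ is an algebraic morphism, then $\XX_{/f(-)}$ is a sheaf by descent in $\XX$, and it satisfies (4) by the computation above. Thus $f\mapsto\XX\downarrow f$ defines a functor $\Phi\colon(\LTop_\infty)_{\BB/}\to\LTop(\BB)$. It is essentially surjective by Propositions~\ref{prop:descent} and~\ref{prop:gluing}.

Let $g\colon\BB\to\YY$ be another algebraic morphism. A functor $T\colon\XX\downarrow f\to\YY\downarrow g$ over $\BB$ is a pair $(H\colon\XX\downarrow f\to\YY,\ H\to gq)$. It preserves cocartesian edges if and only if $H$ inverts them. Since $\Sigma$ has a fully faithful right adjoint, it is the localisation at these edges. So in this case $H\simeq F\Sigma$ for a unique $F\colon\XX\to\YY$. Since $q\dashv\tau$, maps $F\Sigma\to gq$ correspond to maps $\beta\colon Ff=F\Sigma\tau\to g$. The space of such $T$ is therefore the space of pairs $(F,\beta)$, with
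\[
T(x\to fA)=(Fx\to FfA\xrightarrow{\beta}gA).
\]
An algebraic morphism $T\colon\Phi f\to\Phi g$ preserves cocartesian edges by \ref{B4}. Its component $F=T(1)$ is algebraic, and $\beta$ is invertible because $T$ preserves the final object of each fibre. Conversely, a pair with these two properties is a morphism $f\to g$ in $(\LTop_\infty)_{\BB/}$, and the corresponding $T$ is its image under $\Phi$. So $\Phi$ is fully faithful.

In particular $\Omega=\Phi(\id)$ is initial in $\LTop(\BB)$, so the global sections functor lifts to $(\LTop_\infty)_{\BB/}$. The lift is inverse to $\Phi$, since $\Phi(f)(1)\simeq\XX$ naturally in $f$. Passing to opposites finishes the proof.
\end{proof}

\subsection{The Giraud axioms}\label{sec:giraud}
Let $\I X$ be presentable. We spell out the axioms in condition~(2). Groupoid objects are \emph{effective} if they are so in each $\I X(A)$. Colimits are \emph{universal} if pullback $\I X_{/z}\to\I X_{/y}$ is cocontinuous for each $y\to z$ in each $\I X(A)$. By \ref{B4}, this means that colimits are universal in each $\I X(A)$ and that
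\begin{equation}\label{eq:frobenius}
s_!(x\times_{s^*z}s^*y)\to s_!x\times_zy
\end{equation}
is invertible for all $s\colon B\to A$ and $x\to s^*z$.

Finally, let $p\colon P\to A$ have sections $g$ and $g'$, and let $x\in\I X(P)$, viewed as a $P$-indexed diagram. Put $E=A\times_PA=\map_P(g,g')$, with projection $e\colon E\to A$. Restricting $x$ to the four corners of this pullback and taking colimits over $A$ gives a square
\begin{equation}\label{eq:disjoint}
\begin{tikzcd}
e_!(x|_E)\arrow[r]\arrow[d]&g'^*x\arrow[d]\\
g^*x\arrow[r]&p_!x
\end{tikzcd}
\end{equation}
whose upper left corner is $\map_P(g,g')\otimes g^*x$. One says that $\Omega$-colimits are \emph{disjoint} if all these squares are pullbacks.

\begin{proposition}\label{prop:giraud}
Conditions (2) and (4) of Theorem~\ref{thm:B} are equivalent.
\end{proposition}
\begin{proof}
Assume (4). Then $\I X$ is presentable, and $\I X\simeq\XX_{/f(-)}$ with $f$ algebraic. The section-wise axioms hold in every $\infty$-topos. Both sides of \eqref{eq:frobenius} have the underlying object $x\times_zy$. The square \eqref{eq:disjoint} is obtained by applying $f$ to the pullback defining $E$ and changing base along $x\to fP$. It is thus a pullback.

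Assume (2). Taking $P=A\sqcup A$ in \eqref{eq:disjoint} shows that coproducts in $\I X(A)$ are disjoint. So $\I X(A)$ is an $\infty$-topos by Giraud's theorem \cite[Theorem~6.1.0.6]{HTT}. It remains to show that $s_!\colon\I X(B)\to\I X(A)_{/s_!1}$ is an equivalence for each $s\colon B\to A$. It has a right adjoint, and the counit is \eqref{eq:frobenius} with $x=1$ and $z=s_!1$. So it suffices to show that $s_!$ is conservative.

A pullback in $\tot\I X$ is formed by taking the pullback in $\BB$, restricting the three objects to it, and taking the pullback in that fibre. We make two observations.

\emph{Cocartesian edges are stable under pullback.} For pullback along a cartesian edge this is the Beck--Chevalley condition. For pullback along an edge in a fibre it is \eqref{eq:frobenius} with $z=s_!x$. Every edge is a composite of these two kinds.

\emph{The diagonal of a cocartesian edge $\psi\colon y\to s_!y$ is cocartesian.} Disjointness says that the edge $x|_E\to g^*x\times_{p_!x}g'^*x$ is cocartesian. Apply this with $p$ the base change of $s$ to $B\times_AB$, with $g$ and $g'$ the sections given by the two projections, and with $x$ the restriction of $y$. Then $E\simeq B$ and $x|_E\simeq y$. Moreover $p_!x\simeq(s_!y)|_{B\times_AB}$ by the Beck--Chevalley condition. So the edge in question is the diagonal $y\to y\times_{s_!y}y$.

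Now let $v\colon w\to y$ be a map in $\I X(B)$ with $s_!v$ invertible, so that $\psi v$ is cocartesian. Factor $v$ as $w\to w\times_{s_!y}y\to y$. The first map is a pullback of the diagonal of $\psi$, and the second is a pullback of $\psi v$. Thus $v$ is a cocartesian edge in a fibre, and hence invertible.
\end{proof}

\subsection{Presentations of $\BB$-topoi}\label{sec:presentations}
We use Lurie's criterion \cite[Proposition~6.1.5.2]{HTT}: if $\DD$ is a small $\infty$-category with finite limits and $\XX$ is an $\infty$-topos, then the cocontinuous extension $\PSh(\DD)\to\XX$ of a left exact functor is left exact.

\begin{proposition}\label{prop:presentation}
Conditions (3) and (4) of Theorem~\ref{thm:B} are equivalent.
\end{proposition}
\begin{proof}
Assume (3), with localisation functor $L\colon\IPSh(\I C)\to\I X$. By Theorem~\ref{thm:A}, $\I X$ is presentable. By Lemmas~\ref{lem:psh} and~\ref{lem:small}(1), each $\I X(A)$ is a left exact accessible localisation of an $\infty$-topos, hence an $\infty$-topos. By Lemma~\ref{lem:psh} and Proposition~\ref{prop:giraud}, $\IPSh(\I C)$ satisfies (2). The functor $L$ commutes with $s^*$, with $s_!$ and with finite limits, and restricts to the identity on $\I X$. So each instance of \eqref{eq:frobenius} or \eqref{eq:disjoint} in $\I X$ is the image of one in $\IPSh(\I C)$. Thus $\I X$ satisfies (2), and hence (4).

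Assume (4), and write $\I X\simeq\XX_{/f(-)}$ with $f$ algebraic. Choose an admissible $\kappa$ such that $\XX$ is $\kappa$-presentable, $\XX^\kappa$ is closed under finite limits, and $f(\BB^\kappa)\subset\XX^\kappa$. Put $\I U=\I U_\kappa$ and $\I C=\I X^{\cpt}$. By Proposition~\ref{prop:sound}(3) and Lemma~\ref{lem:compact},
\[
\I C(G)=(\XX^\kappa)_{/fG}\qquad\text{for }G\in\BB^\kappa .
\]
So Proposition~\ref{prop:GU} gives an accessible Bousfield localisation $L\colon\IPSh(\I C)\to\I X$ with right adjoint $N$. Left exactness is local, so it suffices to check it over $G\in\BB^\kappa$. Our hypotheses pass to $\BB_{/G}\to\XX_{/fG}$, so we may take $G=1$. From now on $L$ and $N$ denote the functors on global sections.

Let $\DD\subset\XX\downarrow f$ be the full subcategory of pairs $(G,\,x\to fG)$ with $G$ and $x$ both $\kappa$-compact. It has finite limits, computed componentwise, and $\Sigma\colon\DD\to\XX$ preserves them. Moreover, $\DD$ is the restriction of $\tot\I C$ to $\BB^\kappa$. Restricting total categories to $\BB^\kappa$ thus defines a left exact functor
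\[
R\colon\IPSh(\I C)(1)\simeq\RFib(\I C)\to\RFib(\DD)\simeq\PSh(\DD).
\]
It is fully faithful. Indeed, since $\BB^\kappa$ is dense, functors of $\BB$-categories are the same as functors of total categories over $\BB^\kappa$ that preserve cartesian edges. A map of right fibrations over $\DD$ automatically preserves them, because an edge of such a fibration is cartesian over $\BB^\kappa$ precisely when its image in $\DD$ is \cite[Proposition~2.4.1.3]{HTT}.

For $x\in\XX$, the presheaf $Nx$ corresponds to $\I C\times_{\I X}\I X_{/x}$. Since $\tot(\I X_{/x})\simeq(\tot\I X)_{/x}\simeq\tot\I X\times_\XX\XX_{/x}$, we find $RNx\simeq\DD\times_\XX\XX_{/x}$, naturally in $x$. In other words, $RN$ is the restricted Yoneda functor of $\Sigma\colon\DD\to\XX$. Its left adjoint $\Lambda\colon\PSh(\DD)\to\XX$ is left exact by Lurie's criterion. Finally,
\[
\Map(\Lambda RF,x)\simeq\Map(RF,RNx)\simeq\Map(F,Nx),
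\]
so $L\simeq\Lambda R$ is left exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Combine Propositions~\ref{prop:descent}, \ref{prop:gluing}, \ref{prop:giraud} and~\ref{prop:presentation}.
\end{proof}

\end{document}
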